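\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\z}{\mathfrak z}
\newcommand{\p}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\PP}{\mathcal P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Classifying Lyapunov ranks]{A classification of the Lyapunov ranks of convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines, for every $n$, all integers that occur as the Lyapunov rank of a proper convex cone in $\R^n$, that is, as the dimension of its automorphism group. The same problem is solved for irreducible cones. Outside an explicit family of sums of triangular numbers, we also list the cones that attain each value. As applications, we show that the smallest missing value is $n^2/2-(\sqrt2+o(1))n^{3/2}$, and that the Lorentz cones are the only irreducible symmetric cones determined, among all proper cones, by dimension and Lyapunov rank.
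\end{abstract}

\maketitle

\section{Introduction}

The study of convex cones through their automorphism groups goes back to Koecher and Vinberg; see \cite{Vi63,Vi65,FaKo}. Let $V$ be a real vector space of dimension $n$. A closed convex cone $K\subset V$ is called {\bf proper} if it contains no line and its interior $K^\circ$ is nonempty. Its automorphism group
\[
\Aut(K)=\{g\in {\rm GL}(V): gK=K\}
\]
is a closed matrix group. We denote its Lie algebra by $\g=\g(K)$, and call
\[
\beta(K)=\dim \g(K)
\]
the {\bf Lyapunov rank}, or briefly the rank, of $K$. The cone is {\bf irreducible} if it is not a direct sum of two nonzero cones. It is {\bf homogeneous} if $\Aut(K)$ is transitive on $K^\circ$, and {\bf symmetric} if in addition it is self-dual for some inner product.

The number $\beta(K)$ entered optimization through the work of Rudolf, Noyan, Papp and Alizadeh \cite{RNPA}. The optimality conditions of a conic program contain the complementarity condition
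\[
x\in K,\qquad s\in K^*,\qquad \langle s,x\rangle=0,
\]
where $K^*$ is the dual cone. One would like to replace the single equation in this condition by as many independent bilinear equations $\langle s,Xx\rangle=0$ as possible. Gowda and Tao \cite{GoTa} showed that the maps $X$ for which such an equation follows from complementarity are exactly the elements of $\g(K)$. The rank has since been computed for many families of cones; see \cite{GoTa,Sz,ItLo,LLLP} for some of them. It is additive over direct sums, which gives the irreducible cones a special role. In geometric terms, $\beta(K)-1$ is the dimension of the projective automorphism group of the properly convex domain $\mathbb P(K^\circ)$.

The purpose of this paper is to find all values that the rank can take.

\section{Aims and main result}

We want to decide, for given integers $n$ and $b$, whether $\R^n$ contains a proper cone of rank $b$, and whether this cone can be chosen irreducible. For $n\le 2$ the only proper cone up to isomorphism is $\R^n_+$, so we assume $n\geq3$.

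The following general results are known.
\begin{itemize}
\item The ranks of {\bf polyhedral} cones are the integers $1,\dots,n$ other than $n-1$ \cite{GoTa}.
\item The {\bf maximal} rank is $(n^2-n)/2+1$, attained by the Lorentz cone. This was proved by Orlitzky \cite{Or}, after the bounds $n^2-n$ in \cite{GoTa} and $(n-1)^2$ in \cite{OrGo}.
\item In {\bf dimensions three and four}, the cones with an orbit of codimension at most one were classified in \cite{Hi} and \cite{VOCH}, respectively.
\item Orlitzky and Barbarino \cite{OrBa} determined which irreducible {\bf symmetric} cones can be recognized, within the class of symmetric cones, from their dimension and rank.
\end{itemize}
To our knowledge, the set of values below the maximum has not been determined for general $n$.

The statement of our result requires some notation. Write $T(a)=a(a+1)/2$. For an integer $j\ge0$, let $\PP(j)$ be the set of all numbers
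\[
T(a_1)+\dots+T(a_r)+t,\qquad t\in\{1,2\},\quad a_1+\dots+a_r\le j,
\]
where $r$ and the $a_i$ are nonnegative integers. We will encounter the following cones.
\begin{itemize}
\item The {\bf Lorentz cone} $L^m=\{u\in\R^m: u_1\ge0,\ Q(u)\ge0\}$, where $Q(u)=u_1^2-u_2^2-\dots-u_m^2$. We include $L^1=\R_+$ and $L^2\cong\R_+^2$. In all cases $\beta(L^m)=T(m-1)+1$.
\item The cone $S^3_+\subset\R^6$ of positive semidefinite real $3\times3$ matrices, which is irreducible and has rank $9$.
\item For $c\in[0,1)\cup\{\infty\}$, the cone
\[
K_c=\bigl\{(u,w)\in L^{n-1}\times\R: -c\sqrt{Q(u)}\le w\le\sqrt{Q(u)}\bigr\},
\]
with no lower bound on $w$ if $c=\infty$.
\item For a $p\times q$ matrix $A=(a_{ij})$ of nonnegative integers, the closure $K(A)$ of
\[
\Bigl\{(\tau,\xi,y): \tau_i>0\ \ (i\le p),\quad \xi_j>\sum_{i=1}^p\frac{|y_{ij}|^2}{\tau_i}\ \ (j\le q)\Bigr\},
\]
where $y_{ij}\in\R^{a_{ij}}$. We call $A$ {\bf connected} if the bipartite graph on $p+q$ vertices with one edge for each $a_{ij}>0$ is connected.
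\end{itemize}

\begin{theorem}\label{thm:main}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] The ranks of the proper cones in $\R^n$ are precisely the elements of $\PP(n-3)$, the number $T(n-2)+1$, and the numbers
\begin{equation}\label{eq:sums}
T(a_1)+\dots+T(a_k)+k,\qquad a_1+\dots+a_k=n-k,
\end{equation}
with $1\le k\le4$ and integers $a_i\ge0$.
\item[(b)] The ranks of the irreducible proper cones in $\R^n$ are precisely the elements of $\PP(n-3)$, the numbers $T(n-2)+1$ and $T(n-1)+1$, the numbers \eqref{eq:sums} with $k\in\{3,4\}$ and at most one $a_i$ equal to zero, and, if $n=6$, the number $9$.
\item[(c)] Let $K\subset\R^n$ be a proper cone with $\beta(K)\notin\PP(n-3)$. Then $K$ is isomorphic to a cone from the following list.
\begin{enumerate}
\item[(1)] {\bf The homogeneous cones.}
\begin{enumerate}
\item[(1.a)] A direct sum of at most four Lorentz cones.
\item[(1.b)] $K(A)$, with $A$ connected and $p+q\in\{3,4\}$.
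\item[(1.c)] $K(A)\oplus L^m$, with $A$ connected and $p+q=3$.
\item[(1.d)] $S^3_+$ or $S^3_+\oplus L^m$.
\end{enumerate}
\item[(2)] {\bf The nonhomogeneous cones} $K_c$. In this case $\beta(K)=T(n-2)+1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The cones needed for (a) and (b) are constructed in Section \ref{sect:constr}. Part (c) is proved in Section \ref{sect:class}, and parts (a) and (b) are completed in Section \ref{sect:gaps}. In low dimensions the theorem gives the following values.

\begin{center}
\begin{tabular}{c|l|l}
$n$ & ranks of proper cones & only for reducible cones\\ \hline
3 & 1--4 & 3\\
4 & 1--5, 7 & 5\\
5 & 1--8, 11 & 6, 8\\
6 & 1--9, 11, 12, 16 & 12\\
7 & 1--13, 16, 17, 22 & 13, 17\\
8 & 1--18, 22, 23, 29 & 15, 18, 23\\
9 & 1--20, 22--24, 29, 30, 37 & 20, 24, 30\\
10 & 1--26, 29--31, 37, 38, 46 & 26, 31, 38
\end{tabular}
\end{center}

The proof writes $\beta(K)$ as the dimension of an orbit plus that of a compact stabilizer, and isolates the orthogonal factors of the stabilizer. This strategy is familiar from the gap theorems for transformation groups \cite{Wa,Ma}. For cones, each orthogonal factor that acts tangentially to the orbit comes with a vector in $K$ and a functional in $K^*$. The orthogonality relations between these allow us to reconstruct $K$ in the cases where counting does not suffice.

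\section{Preliminaries}

\subsection{Properties of automorphism groups of cones}

Let $K\subset V$ be a proper cone and $G=\Aut(K)$. Identity components are denoted by a superscript $0$. We use the following facts.

\begin{enumerate}
\item[(F1)] $G$ acts properly on $K^\circ$ and on $(K^*)^\circ$ \cite{Vi63}, so stabilizers there are compact and orbits are closed. Thus $K$ is homogeneous if and only if $\g e=V$ for some $e\in K^\circ$, and then $G^0e=K^\circ$. By averaging, every compact subgroup of $G$ fixes a point of $K^\circ$ and a point of $(K^*)^\circ$.
\item[(F2)] $\g(K_1\oplus K_2)=\g(K_1)\oplus\g(K_2)$ \cite{RNPA,GoTa}.
\item[(F3)] If $X\in\g$ and $X^2=0$, then $X=0$. Indeed, $K$ contains $x+\R Xx$ for all $x\in K$.
\item[(F4)] A homogeneous cone of dimension at most four is a direct sum of Lorentz cones \cite{Vi63,KaTs}. A homogeneous cone for which $V$ is a completely reducible $\g$-module is symmetric \cite{Vi65}. An irreducible symmetric cone of dimension at most eight is a Lorentz cone or $S^3_+$ \cite[Chapter V]{FaKo}.
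\end{enumerate}

Suppose that $V=V_0\oplus V_1\oplus\dots\oplus V_r$, and that for each $i\geq1$ the map changing the sign of the $V_i$-component preserves $K$. Conjugation by these commuting involutions decomposes $\g$ as
\begin{equation}\label{eq:signs}
\g=\g_0\oplus\bigoplus_{1\le i\le r}\g_i\oplus\bigoplus_{1\le i<j\le r}\g_{ij}.
\end{equation}
Here $\g_0$ consists of the elements preserving all summands, while
\[
\g_{ij}=\g\cap\bigl(\Hom(V_i,V_j)\oplus\Hom(V_j,V_i)\bigr),\qquad \g_i=\g_{0i}.
\]

\begin{lemma}\label{lem:hom}
Let $K$ be homogeneous, $U$ the stabilizer of $e\in K^\circ$, and $e^*\in(K^*)^\circ$ a point fixed by $U$.
\begin{enumerate}
\item[(a)] $\{e^*\circ X:X\in\g\}=V^*$.
\item[(b)] If $V=W\oplus W'$ with $\g$-invariant summands, then $K=(K\cap W)\oplus(K\cap W')$.
\item[(c)] If $U^0$ fixes only the multiples of $e$, then $V$ is an irreducible $\g$-module and $K$ is an irreducible symmetric cone.
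\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $e^*$ is compact, hence contained in a conjugate of $U$. So the orbit of $e^*$ has dimension $n$, which is (a).

For (b), the map $g_\theta={\rm id}_W\oplus\exp(\theta)\,{\rm id}_{W'}$ commutes with $G^0$. For small $\theta$ we have $g_\theta e\in K^\circ$, and therefore $g_\theta K^\circ=G^0g_\theta e=K^\circ$. Hence $g_\theta\in G$ for all $\theta$. Letting $\theta\to-\infty$ shows that the projection onto $W$ maps $K$ into $K$. The same holds for $W'$.

For (c), let $W\ne V$ be $\g$-invariant. Then $e\notin W$, so $W$ has no nonzero $U^0$-fixed vector, and averaging shows that $e^*$ vanishes on $W$. By (a), $W=0$. Now apply (F2) and (F4).
\end{proof}

\subsection{Compact linear groups}

Let $V$ be Euclidean. For a subspace $W$, we let ${\rm O}(W)$ act trivially on $W^\perp$. A closed group $U\subset{\rm O}(V)$ is called {\bf saturated} if it contains every $g\in{\rm O}(V)$ that satisfies $gv\in Uv$ for all $v$. A {\bf block} of $U$ is a subspace $W$ that is maximal subject to $\dim W\ge2$ and ${\rm SO}(W)\subset U$. A closed connected group $H\subset{\rm O}(V)$ is called {\bf thin} if there is no plane $P$ such that ${\rm SO}(P)$ preserves every $H$-orbit. Closed connected subgroups of thin groups are thin.

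The next lemma is close to results of Eaton and Perlman \cite{EaPe} on reflection groups and of Rosenthal \cite{Ro} on isometries of Banach spaces.

\begin{lemma}\label{lem:blocks}
The blocks $V_1,\dots,V_r$ of a saturated group $U$ are pairwise orthogonal, and ${\rm O}(V_i)\subset U$. If $V_0$ is the orthogonal complement of their sum, then
\[
U^0={\rm SO}(V_1)\times\dots\times{\rm SO}(V_r)\times H
\]
with a thin group $H\subset{\rm SO}(V_0)$.
\end{lemma}

\begin{proof}
For a block $W$, the groups ${\rm O}(W)$ and ${\rm SO}(W)$ have the same orbits, so ${\rm O}(W)\subset U$. Suppose that a vector $v$ of another block lies neither in $W$ nor in $W^\perp$. The reflection $\sigma$ along $v$ belongs to $U$, and $\sigma W\neq W$ is a hyperplane of $W+\R v$. The Lie algebra of $U$ contains $\so(W)$ and $\so(\sigma W)$. Since $\so(W+\R v)/\so(W)\cong W$ is irreducible under ${\rm SO}(W)$, it contains $\so(W+\R v)$, contradicting maximality. So distinct blocks are orthogonal.

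In particular there are finitely many blocks, and $U^0$ preserves each of them. This gives the product decomposition. If ${\rm SO}(P)$ preserved all $H$-orbits, it would lie in $U$, and $P$ would lie in a block. This is impossible, because $H$ fixes the blocks pointwise.
\end{proof}

Define a nondecreasing function $D$ by $D(s)=0$ for $s\le3$, and
\[
D(4)=1,\qquad D(5)=3,\qquad D(s)=\lfloor s(s-2)/6\rfloor\quad(s\ge6).
\]

\begin{lemma}\label{lem:thin}
Let $H$ be thin, let $E$ be the orthogonal complement of its fixed space, and $s=\dim E$. Then $\dim H\le D(s)$. If $s=5$ and $\dim H=3$, then $H$ acts irreducibly on $E$.
\end{lemma}

\begin{proof}
We use induction on $s$, and may assume $H\neq\{1\}$. Let $\nu$ be the codimension in $E$ of a principal orbit $Hv$. If $\nu=1$, the orbits are spheres, and $H$ is not thin.

Let $\nu=2$. If $E=E_1\oplus E_2$ is a nontrivial invariant orthogonal decomposition, then $\dim E_i\ge2$, and the generic orbits are products of two spheres. By continuity ${\rm SO}(E_1)$ preserves all orbits, which is again excluded. So $E$ is irreducible. By the classification of linear actions of cohomogeneity two \cite{HsLa,Da,EsHe}, $H$ is then conjugate to a subgroup of the isotropy group of an irreducible symmetric space of rank two and dimension $s$. For these spaces, the pairs formed by $s$ and the dimension of the isotropy group are
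\begin{gather*}
(2l,\ 1+T(l-1))\ \ (l\ge3),\\
(4l,\ l^2+3),\quad (8l,\ 2l^2+l+10)\ \ (l\ge2),\\
(5,3),\ (8,6),\ (8,8),\ (10,10),\ (14,14),\\
(14,21),\ (20,25),\ (26,52),\ (32,46).
\end{gather*}
In each pair the second entry is at most $D(s)$.

Let $\nu\ge3$, so that $s\geq4$. The principal stabilizer $H_v$ fixes the normal space of $Hv$ pointwise. The induction hypothesis, applied to $H_v^0$, gives $\dim H\le s-3+D(s-3)$. For $s=4,\dots,8$ this bound equals $1,2,3,5,8$, while $D(s)$ equals $1,3,4,5,8$. For $s\ge9$ it is at most $(s-3)(s+1)/6<s(s-2)/6$. Both assertions follow.
\end{proof}

\subsection{Sums of triangular numbers}

Let $R(j)$ be the largest integer with $\{1,\dots,R(j)\}\subset\PP(j)$. One finds $R(j)=2,3,5,8$ for $j=0,1,2,3$. We note that
\begin{equation}\label{eq:greedy}
a\le R(i+1)\quad\Longrightarrow\quad R(a+i)\ge T(a)+R(i).
\end{equation}
Indeed, if $T(a)<b\le T(a)+R(i)$, then $b\in T(a)+\PP(i)$. If $1\le b\le T(a)$, choose $a'<a$ with $T(a')<b\le T(a'+1)$. Then $b-T(a')\le a$, so $b\in T(a')+\PP(i+1)$. Both sets are contained in $\PP(a+i)$.

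\begin{lemma}\label{lem:run}
We have $R(j)\ge 2j+1$ for all $j\ge0$, and $R(j)\ge D(j+2)+j+3$ for $j\ge5$.
\end{lemma}

\begin{proof}
We use induction, and let $j\ge4$. Put $i=\lceil j/3\rceil-1$ and $a=j-i$. Then $a\le 2i+3\le R(i+1)$, so \eqref{eq:greedy} gives $R(j)\ge T(a)+2(j-a)+1$. For $j=4,5,6,7$ this bound equals $9,13,18,20$, and the required values are $9,13,17,20$. For $j\ge8$, the bound increases with $a$, and $a\ge(2j+1)/3$. Hence
\[
R(j)\ge\frac{(2j+1)(j+5)}9=\frac{j(j+2)}6+j+3+\frac{j^2-2j-44}{18},
\]
which implies both inequalities.
\end{proof}

\section{Constructing cones of prescribed rank}\label{sect:constr}

We use a form of the real Siegel domain construction of Vinberg and Rothaus \cite{Vi63,Rot}. Let $C\subset V_0$ be a proper cone, and let $V_1,\dots,V_r$ be Euclidean spaces of dimensions $a_i\ge1$. Choose nonzero $x_i\in C$ and $\ell_i\in C^*$ with $\ell_i(x_j)=0$ for all $i,j$. Write the points of $V=V_0\oplus\dots\oplus V_r$ as $(f,y)$, with $f\in V_0$ and $y=(y_1,\dots,y_r)$, and put
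\[
\Psi(f,y)=f-\sum_{i=1}^r\frac{|y_i|^2}{\ell_i(f)}\,x_i .
\]
The {\bf Siegel extension} of $C$ is the closure $K$ of
\[
\{(f,y): \ell_i(f)>0\text{ for all }i,\ \Psi(f,y)\in C^\circ\}.
\]
It is convex because the functions $|y_i|^2/\ell_i(f)$ are convex. For $e^*\in(C^*)^\circ$, its points satisfy $f\in C$ and $e^*(x_i)|y_i|^2\le e^*(f)\ell_i(f)$, so $K$ is proper.

For $v\in V_i$, define $X_v\in\End(V)$ by
\begin{equation}\label{eq:X}
X_vf=\ell_i(f)v\quad(f\in V_0),\qquad X_vy_i=2\langle v,y_i\rangle x_i\quad(y_i\in V_i),
\end{equation}
and $X_v=0$ on the other summands. The map $\exp X_v$ preserves $\Psi$ and all $\ell_j(f)$, and it translates $y_i$ by $\ell_i(f)v$. In particular $X_v\in\g$. Clearly ${\rm O}(V_i)\subset\Aut(K)$ as well.

We consider two choices of data.
\begin{enumerate}
\item[(I)] Let $V_0=\R^k$, $k\ge3$, with coordinates $(\tau,\xi_1,\dots,\xi_{k-1})$. Put $\ell_i=\tau$ and $x_i=(0,i,1,\dots,1)$. Either take $t=2$, $r\ge1$ and $C=\R^k_+$, or take $t=1$, $r\ge0$ and
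\[
C=\R_+^k\cap\{\xi_1+\dots+\xi_{k-1}\ge\tau\}.
\]
\item[(II)] Let $K=K(A)$, with $A$ connected and $t=p+q\ge3$. Here $C=\R_+^{p+q}$, and the indices $1,\dots,r$ enumerate the edges of the graph. If the $i$th edge joins $\tau_\alpha$ and $\xi_\gamma$, then $\ell_i=\tau_\alpha$, and $x_i$ is the unit vector in the direction of $\xi_\gamma$.
\end{enumerate}

\begin{proposition}\label{prop:constr}
In both cases $K$ is irreducible, and
\[
\beta(K)=T(a_1)+\dots+T(a_r)+t .
\]
The cone is homogeneous in case {\rm(II)}, but not in case {\rm(I)}.
\end{proposition}

\begin{proof}
Each $\ell_i$ defines a facet of $C$. Let $\Lambda$ be the set of functionals defining the other facets. It consists of the coordinates $\xi_\gamma$, together with $\sum\xi_\gamma-\tau$ if $t=1$ (and with $\tau$ if $r=0$). For $\lambda\in\Lambda$ and $f_0$ in the relative interior of the corresponding facet, put
\[
w_i=w_i(\lambda,f_0)=\lambda(x_i)/\ell_i(f_0).
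\]
In both cases, any two of the functions $w_i$ are linearly independent.

For arbitrary $y$, let $f=f_0+\sum_j|y_j|^2x_j/\ell_j(f_0)$. Then $\Psi(f,y)=f_0$, and near $(f,y)$ the boundary of $K$ is given by $\lambda\circ\Psi=0$. Every $X\in\g$ is tangent to it. Writing $X(f,y)=(f',y')$, we get
\begin{equation}\label{eq:tangent}
\lambda(f')-2\sum_jw_j\langle y_j,y_j'\rangle+\sum_j w_j|y_j|^2\,\frac{\ell_j(f')}{\ell_j(f_0)}=0 .
\end{equation}
We apply this to each summand of \eqref{eq:signs}.

\smallskip\noindent{\it The spaces $\g_{ij}$.} If $y_i'=By_j$ and $y_j'=B'y_i$, then \eqref{eq:tangent} says $w_iB+w_j(B')^T=0$. Hence $\g_{ij}=0$.

\smallskip\noindent{\it The space $\g_0$.} Let $f'=Zf$ and $y_i'=M_iy_i$. Since $K\cap V_0=C$, each facet functional is an eigenvector of $Z$, say $\lambda\circ Z=\mu_\lambda\lambda$ and $\ell_i\circ Z=\eta_i\ell_i$. As $\lambda(f)=\sum w_j|y_j|^2$, equation \eqref{eq:tangent} becomes
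\begin{equation}\label{eq:M}
M_i\in\tfrac12(\mu_\lambda+\eta_i)\,{\rm id}+\so(V_i)\qquad\text{whenever }\lambda(x_i)>0 .
\end{equation}
In case (I) with $t=2$, it follows that all $\mu_\lambda$ agree. In case (I) with $t=1$, the facets alone force $Z$ to be scalar. In case (II), $Z$ is any diagonal map. Conversely, all these maps $X$ satisfy $\Psi\circ\exp X=\exp Z\circ\Psi$, and so belong to $\g$. Thus $\dim\g_0=t+\sum T(a_i-1)$.

\smallskip\noindent{\it The spaces $\g_i$.} Let $y_i'=Bf$ and $f'=B'y_i$. The terms of \eqref{eq:tangent} that are linear in $y$ give $\lambda(B'y_i)=2w_i\langle y_i,Bf_0\rangle$. If $\lambda_0\in\Lambda$ and $\lambda_0(x_i)>0$, then $Bf_0/\ell_i(f_0)$ is therefore constant on the facet of $\lambda_0$. This means that
\[
Bf=\ell_i(f)v+\lambda_0(f)u\qquad(f\in V_0)
\]
for some $u,v\in V_i$. We claim that $u=0$. In case (I), this follows by comparing the choices $\lambda_0=\xi_1$ and $\lambda_0=\xi_2$. In case (II), the cubic terms of \eqref{eq:tangent} give
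\[
w_j\,\ell_j(B'y_i)=2w_i\,\lambda_0(x_j)\langle y_i,u\rangle\qquad\text{for all }j .
\]
For $j=i$ we obtain $\ell_i(B'y_i)=2\langle y_i,u\rangle$. For $j\ne i$ both sides vanish, by linear independence. The graph is connected and has at least two edges, so there is $j\neq i$ with $x_j=x_i$ or $\ell_j=\ell_i$. Either possibility gives $u=0$. Now $(X-X_v)^2=0$, and $X=X_v$ by (F3). Thus $\dim\g_i=a_i$.

\smallskip
This proves the formula for $\beta(K)$. It also shows that $\dim\g e=t+\sum a_i$ for $e\in C^\circ$, which decides homogeneity.

By (F2), a nontrivial splitting of $K$ would give a nonscalar idempotent $\pi$ in the center of $\g$. The center is compatible with \eqref{eq:signs}, so the component $\pi_0\in\g_0$ of $\pi$ is central. It is semisimple, whereas $\pi-\pi_0$ is a sum of maps $X_v$ and hence nilpotent. Thus $\pi=\pi_0$. The relations $[\pi,X_v]=0$ give $M_i=\eta_i\,{\rm id}$, and \eqref{eq:M} yields $\mu_\lambda=\eta_i$ whenever $\lambda(x_i)>0$. In both cases this makes $\pi$ scalar.
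\end{proof}

One further cone is needed.

\begin{lemma}\label{lem:half}
The cone $K_0\subset\R^n$ is irreducible, and $\beta(K_0)=T(n-2)+1$.
\end{lemma}

\begin{proof}
$K_0$ is the cone over a half ball. Its extreme rays form a connected set spanning $\R^n$, so it is irreducible. An automorphism preserves the quadric $Q(u)=w^2$, which is the Zariski closure of the extreme rays. It also preserves the hyperplane $w=0$, which is spanned by the only face of codimension one. Hence $\g=\R\,{\rm id}\oplus\so(n-2,1)$.
\end{proof}

\section{Classifying the exceptional cones}\label{sect:class}

This section proves Theorem \ref{thm:main}(c). We first describe the Lie algebra of an arbitrary proper cone in terms of the blocks of a stabilizer. A count of dimensions then shows that $\beta(K)\in\PP(n-3)$, except in three situations.
\begin{itemize}
\item $K$ is homogeneous and the thin factor of the stabilizer is trivial. Proposition \ref{prop:A} treats this situation, which leads to (1.a)--(1.c).
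\item $K$ is homogeneous and the thin factor is nontrivial. Proposition \ref{prop:B} shows that this leads to (1.d).
\item $K$ is not homogeneous. By Proposition \ref{prop:C}, this leads to (2).
\end{itemize}

\subsection{The structure of the Lie algebra}

Let $K\subset V$ be a proper cone. Choose $e\in K^\circ$ whose stabilizer $U$ has maximal dimension, and fix a $U$-invariant inner product. Let $\uu$ be the Lie algebra of $U$. A map preserving all $U$-orbits preserves $K$ and fixes $e$, so $U$ is saturated. Let $V_0,\dots,V_r$ and $H$ be as in Lemma \ref{lem:blocks}, and put $a_i=\dim V_i$ for $i\geq 1$. We decompose
\[
V_0=F\oplus E
\]
orthogonally, where $F$ is the fixed space of $U^0$. Thus $e\in F$. Averaging over the sign changes shows that the projection of $K$ onto $V_0$ is $K\cap V_0$.

The decomposition \eqref{eq:signs} applies, and $\uu\subset\g_0$. The elements of $\g_{ij}$ annihilate $e$, so they lie in $\uu$, and $\g_{ij}=0$. For the same reason, the ${\rm O}(V_i)$-equivariant map $\g_i\to V_i$, $X\mapsto Xe$, is injective. Hence it is bijective unless $\g_i=0$. Let
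\[
I=\{i\geq1:\g_i\neq0\}.
\]

\begin{lemma}\label{lem:struct}
For each $i\in I$ there are a nonzero vector $x_i\in K\cap F$ and a functional $\ell_i\in K^*$, vanishing on $F^\perp$ and with $\ell_i(e)=1$, such that $\g_i$ consists of the maps $X_v$, $v\in V_i$, given by \eqref{eq:X}. They have the following properties.
\begin{enumerate}
\item[(a)] $\ell_i(x_j)=0$ for distinct $i,j\in I$.
\item[(b)] $x_i$ and $\ell_i$ are common eigenvectors of $\g_0$.
\item[(c)] Suppose that $\kappa_i:=\ell_i(x_i)$ is positive. Then $V$ is the direct sum of the $\g$-invariant subspaces
\[
W_i=\R x_i\oplus V_i,\qquad W_i'=(V_0\cap\ker\ell_i)\oplus\bigoplus_{j\ne 0,i}V_j .
\]
The algebra $\so(V_i)+\g_i$ annihilates $W_i'$ and acts on $W_i$ as the orthogonal algebra of a Lorentz form. The associated Lorentz cone $L_i$ has $x_i$ in its interior, and $L_i\subset K\subset L_i\oplus W_i'$.
\end{enumerate}
\end{lemma}

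\begin{proof}
Let $X_v\in\g_i$ be the element with $X_ve=v$. Equivariance under ${\rm O}(V_i)$ forces $X_v$ to have the form \eqref{eq:X}, with $\ell_i\in V_0^*$ and $x_i\in V_0$. We extend $\ell_i$ by zero on the blocks. Conjugation by $H$ fixes $X_v$, so $x_i\in F$, and $\ell_i$ vanishes on $E$. By (F3), $x_i\ne0$.

For $v\in V_i$ and $w\in V_j$, the bracket $[X_v,X_w]$ lies in $\g_{ij}=0$. It maps $y\in V_j$ to $2\langle w,y\rangle\ell_i(x_j)v$, which proves (a). For $Z\in\g_0$ we have $[Z,X_v]=X_{v'}$ with some $v'\in V_i$. Evaluation on $f\in V_0$ and $y\in V_i$ gives
\[
\ell_i(Zf)v=\ell_i(f)(Zv-v'),\qquad \langle v,y\rangle Zx_i=\bigl(\langle v,Zy\rangle+\langle v',y\rangle\bigr)x_i,
\]
which proves (b).

If $\kappa_i\ne0$, then $V=W_i\oplus W_i'$, and both summands are $\g$-invariant by (a) and (b). The algebra $\so(V_i)+\g_i$ annihilates $W_i'$. On $W_i$ it is the orthogonal algebra of the form
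\[
Q_i(\theta x_i+y)=\tfrac12\kappa_i\theta^2-|y|^2 .
\]
If $\kappa_i<0$, this form is definite. Then $U^0$ and $\exp\g_i$ lie in a compact subgroup of $\Aut(K)$ of dimension greater than $\dim U$. By (F1), this contradicts the choice of $e$. Hence $\kappa_i\ge0$.

For $f\in K\cap V_0$ and a unit vector $v\in V_i$, the power series of the exponential now gives
\[
\tfrac12\bigl(\exp(\theta X_v)+\exp(-\theta X_v)\bigr)f=f+\varphi(\theta)\ell_i(f)x_i,\qquad\varphi(\theta)\ge\theta^2 .
\]
Letting $\theta\to\infty$, we find $\ell_i(f)x_i\in K$. The choice $f=e$ gives $x_i\in K$, and then $\ell_i(f)\geq 0$ because $K$ contains no line. So $\ell_i\in K^*$. Finally, if $\kappa_i>0$, the orbits of $x_i$ and $\ell_i$ under the connected Lorentz group generate $L_i$ and $L_i^*$ as closed cones. This gives the inclusions in (c).
\end{proof}

For $n=4$, the three possibilities corresponding to the sign of $\kappa_i$ also appear in \cite[Section 4]{VOCH}.

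\subsection{Counting dimensions}

Put
\begin{gather*}
n_0=\dim V_0,\qquad s=\dim E,\qquad d=\dim\g_0e,\\
h=r-|I|,\qquad m=n_0+h,\qquad z=\dim H+d .
\end{gather*}
Then $1\le d\le n_0$ and $s\le n_0-1$. The cone is homogeneous exactly when $d=n_0$ and $h=0$. From $\beta(K)=\dim U+\dim\g e$ we obtain
\begin{equation}\label{eq:count}
\beta(K)=\sum_{i\in I}T(a_i)+\sum_{i\notin I}T(a_i-1)+z .
\end{equation}
The arguments of $T$ in this formula add up to $n-m$. Therefore $\beta(K)\in\PP(n-3)$ whenever $m\ge3$ and $z\in\PP(m-3)$.

Assume that $\beta(K)\notin\PP(n-3)$, and suppose first that $H$ is trivial. Then $z=d\le m$. We have $R(m-3)=m-1$ for $m\in\{3,4\}$, and $R(m-3)\geq m$ for $m\ge5$. So either $m\le2$, or $d=n_0=m\in\{3,4\}$ and $K$ is homogeneous.

Now suppose that $H$ is nontrivial. Lemma \ref{lem:thin} gives $n_0\ge5$ and $z\le D(n_0-1)+n_0$. Lemma \ref{lem:run} therefore excludes $n_0\ge8$. For $n_0=5,6,7$ we have $z\le6,9,11$, respectively. If $h\ge1$, then $R(m-3)\ge8,9,11$, respectively, which is excluded as well. Hence $h=0$. Since $R(2)=5$, $R(3)=8$, $R(4)\ge9$ and $11=T(4)+1\in\PP(4)$, there remain
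\[
(n_0,z)=(5,6),\ (6,9),\ (7,10).
\]
In the first two cases $s=n_0-1$ and $d=n_0$. In the third case $\dim H\geq3$, so $s\ge5$. If $s=5$, then $\dim H=3$ and $d=7$. If $s=6$, then $d\ge6$. Here $d=6$ is impossible, because the line in $V_0$ orthogonal to $\g_0e$ would be fixed by $H$, whereas $F=\R e\subset\g_0e$. We have shown the following.

\begin{proposition}\label{prop:red}
If $\beta(K)\notin\PP(n-3)$, then one of the following holds.
\begin{enumerate}
\item[(A)] $K$ is homogeneous, $H$ is trivial, and $n_0\le4$.
\item[(B)] $K$ is homogeneous, $H$ is nontrivial, and $n_0\le7$. Either $\dim F=1$, or else $\dim F=2$, $\dim H=3$, and $E$ is an irreducible $H$-module of dimension five.
\item[(C)] $K$ is not homogeneous, $H$ is trivial, and $m\le2$.
\end{enumerate}
\end{proposition}

\subsection{The homogeneous cases}

In cases (A) and (B), all blocks belong to $I$. We fix $e^*$ as in Lemma \ref{lem:hom}. It vanishes on $F^\perp$.

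\begin{proposition}\label{prop:A}
In case {\rm(A)}, $K$ is one of the cones {\rm(1.a)--(1.c)}.
\end{proposition}

\begin{proof}
Two common eigenvectors of $\g_0$ in $V_0^*$ with the same weight are proportional. Indeed, some nontrivial linear combination of them vanishes at $e$, and hence on $\g_0e=V_0$. Lemma \ref{lem:hom}(a) gives $e^*\circ\g_0=V_0^*$, so the same holds for common eigenvectors in $V_0$.

Let $\nu$ be the number of indices with $\kappa_i>0$, and let $V_0'\subset V_0$ be the common kernel of the corresponding $\ell_i$. It has dimension $n_0-\nu$. By Lemmas \ref{lem:struct}(c) and \ref{lem:hom}(b), $K$ is the direct sum of $\nu$ Lorentz cones and a cone
\[
K'\subset V_0'\oplus\bigoplus_{\kappa_i=0}V_i .
\]
The maps $\exp X_v$ carry each point $(f,y)$ of this space with all remaining $\ell_i(f)>0$ to $(\Psi(f,y),0)$. Hence $K'$ is the Siegel extension of $C=K\cap V_0'$.

The algebra $\g_0$ generates an open orbit in $C$, so $C$ is homogeneous. By (F4), it is a direct sum of rays and at most one cone $L^b$ with $b\ge3$. Each summand is $\g_0$-invariant by (F2). The components of a common eigenvector have the same weight, so each $x_i$ and each $\ell_i$ has only one nonzero component.

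Suppose that a summand $L^b$ is present, and identify it with its dual by the Lorentz product $(\cdot,\cdot)$. If $x,x'\in L^b$ are common eigenvectors with $(x,x')\ne0$, then $(u,x)(u,x')/Q(u)$ is a nonconstant invariant of $\g_0$. This contradicts the existence of an open orbit. So all common eigenvectors in $L^b$ lie on one boundary ray. We can therefore choose coordinates in which
\[
(L^b)^\circ=\{(\tau,\xi,y_0):\tau>0,\ \xi>|y_0|^2/\tau\},
\]
each $x_i$ in this summand points in the direction of $\xi$, and each $\ell_i$ on it is a positive multiple of $\tau$.

Call the coordinates on the rays, together with $\tau$ and $\xi$ if present, the vertices. There are at most $n_0-\nu$ of them. Each $\ell_i$ is a multiple of a vertex, and each $x_i$ points in the direction of a vertex. No vertex occurs in both roles, since $\ell_i(x_j)=0$. We treat $y_0$ as one more variable attached to the pair $(\tau,\xi)$, rescale the $y_i$, and collect the variables attached to the same pair. This identifies $K'$ with a cone $K(A)$, where $p+q\le4-\nu$.

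Finally, $K(A)$ is the direct sum of the cones belonging to the components of its graph, and a component with one or two vertices gives a Lorentz cone.
\end{proof}

\begin{proposition}\label{prop:B}
In case {\rm(B)}, $K$ is one of the cones {\rm(1.d)}.
\end{proposition}

\begin{proof}
Suppose that $F=\R e$. By Lemma \ref{lem:hom}(c), $V$ is an irreducible $\g$-module and $K$ is symmetric. A block $V_i$ would have $\kappa_i>0$, and $W_i$ would be a proper invariant subspace. So there are no blocks. Then $5\le n\le7$ and $K$ is not a Lorentz cone, so $K\cong S^3_+$ by (F4).

Now let $\dim F=2$. Since $E$ is irreducible of odd dimension, only scalars commute with $H$ on $E$. As a $U^0$-module, $\g\cong\uu\oplus V$ contains exactly one copy $\p$ of $E$, and $\p\subset\g_0$. Let $\z$ be the centralizer of $U^0$ in $\g$. Then $\z e=F$ and
\[
\g=\uu+\z+\p+\sum_{i\geq1}\g_i .
\]
For $v\in E$, let $Y_v\in\p$ be the element with $Y_ve=v$. By equivariance under $H$, it vanishes on the blocks, and
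\[
Y_vf=\ell(f)v\quad(f\in F),\qquad Y_vy=2\langle v,y\rangle x+N_vy\quad(y\in E),
\]
with $\ell\in F^*$, $\ell(e)=1$, $x\in F$ and $N_v\in\End(E)$. If $x$ were zero, all functionals in $e^*\circ\g$ would vanish on $E$. So $x\neq0$ by Lemma \ref{lem:hom}(a). Applying Lemma \ref{lem:struct}(b) to $Y_v$ gives $\ell(x_i)=\ell_i(x)=0$ for all $i$.

We claim that some $N_v$ is nonzero. Assume the contrary. If $\ell(x)\ne0$, the brackets $[Y_v,Y_w]$ span $\so(E)$. If $\ell(x)=0$, then for $\ell(f)\neq0$ a suitable $\exp Y_v$ carries $f+y$ to $f-|y|^2x/\ell(f)$ and fixes the blocks, so $K$ is invariant under ${\rm O}(E)$. In both cases ${\rm SO}(E)\subset U$. This is impossible, since $E$ lies in no block.

Each $Z\in\z$ acts on $E$ by a scalar $\chi(Z)$. Also, ${\rm ad}\,Z$ acts on $\p$ by a scalar, and this scalar is zero because $Z$ commutes with the $N_v$. Hence $Zx=\chi(Z)x$ and $\ell\circ Z=\chi(Z)\ell$. On $F$, the algebra $\z$ preserves the two boundary rays of $K\cap F$, and it acts on them with distinct weights because $\z e=F$. As $x$ and $\ell$ have the same weight, it follows that $\ell(x)\ne0$.

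Thus $V$ is the direct sum of the $\g$-invariant subspaces
\[
W=\R x\oplus E,\qquad W'=(F\cap\ker\ell)\oplus\bigoplus_{i\geq1}V_i,
\]
and $K$ splits accordingly. By Lemma \ref{lem:hom}(c), the six-dimensional cone $K\cap W$ is irreducible and symmetric. It is not a Lorentz cone, since $E$ is not a block, so it is $S^3_+$. All $x_i$ lie on the line $F\cap\ker\ell$, on which no $\ell_j$ vanishes. By Lemma \ref{lem:struct}(a), $r\le1$. So $K\cap W'$ is a ray or a circular cone, and in either case a Lorentz cone.
\end{proof}

\subsection{The nonhomogeneous case}

\begin{proposition}\label{prop:C}
In case {\rm(C)}, $K\cong K_c$ for some $c\in[0,1)\cup\{\infty\}$, and $\beta(K)=T(n-2)+1$.
\end{proposition}

\begin{proof}
We begin with an observation. Suppose that $1\in I$ and $\kappa_1>0$. The connected Lorentz group is transitive on the level sets of $Q_1$ in $L_1^\circ$, so Lemma \ref{lem:struct}(c) gives
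\begin{equation}\label{eq:J}
K^\circ=\bigl\{(u,w)\in L_1^\circ\times W_1': w/\sqrt{Q_1(u)}\in J\bigr\}.
\end{equation}
Here $J\subset W_1'$ is open and convex, contains no line, and has $0$ in its closure.

Let $n_0=1$. Then $h=1$, because $K$ is not homogeneous. All $x_i$ are positive multiples of $e$, so $|I|\le1$. If $I$ is empty, $K$ is a circular cone. If $I=\{1\}$, then \eqref{eq:J} holds with $W_1'=V_2$, and $J$ is a ball because it is invariant under ${\rm O}(V_2)$. In both cases $K$ is a Lorentz cone, which is a contradiction.

Hence $n_0=2$, $h=0$, $d=1$ and $r\ge1$. If all $\kappa_i$ vanish, then $K$ is a Siegel extension of the quadrant $K\cap V_0$, as in the proof of Proposition \ref{prop:A}. All $x_i$ then lie on one boundary ray and all $\ell_i$ coincide, so $K$ is again a Lorentz cone. We may therefore assume $\kappa_1>0$.

Suppose that $r\ge2$. By Lemma \ref{lem:struct}(a), $x_1,x_2$ is a basis of $V_0$, and $\ell_1,\ell_2$ is the dual basis up to scalars. It follows that $\kappa_2>0$, and that there is no third block. Lemma \ref{lem:struct}(c) now gives $K=L_1\oplus L_2$, which is homogeneous.

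Thus $r=1$, and $\beta(K)=T(n-2)+1$ by \eqref{eq:count}. The set $J$ in \eqref{eq:J} is an interval. After multiplying $w$ by a nonzero scalar, we have $J=(-\infty,0)$, or $J=(-c,1)$ with $c\in[0,1]\cup\{\infty\}$. The intervals $(-\infty,0)$ and $(-1,1)$ give homogeneous cones, and the others give $K_c$.
\end{proof}

Propositions \ref{prop:red}--\ref{prop:C} prove Theorem \ref{thm:main}(c).

\section{The set of ranks and its gaps}\label{sect:gaps}

\subsection{Proof of Theorem \ref{thm:main} (a), (b)}

We first check that the listed values occur. Let $b=\sum_{i=1}^r T(a_i)+t\in\PP(n-3)$, where we may assume $a_i\ge1$. Case (I) of Proposition \ref{prop:constr}, with $k=n-\sum a_i$, provides an irreducible cone of rank $b$, unless $r=0$ and $t=2$. In that case $b=T(1)+1$, which is covered by case (I) if $n\ge4$, and by Lemma \ref{lem:half} if $n=3$.

The irreducible cones $K_0$, $L^n$ and $S^3_+$ have ranks $T(n-2)+1$, $T(n-1)+1$ and $9$. The number \eqref{eq:sums} is the rank of $L^{a_1+1}\oplus\dots\oplus L^{a_k+1}$. A connected bipartite graph on three vertices has two edges. On four vertices it has three or four edges, and both numbers occur. By case (II) of Proposition \ref{prop:constr}, the ranks of the cones (1.b) are therefore exactly the numbers \eqref{eq:sums} that are admitted in (b).

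Conversely, let $\beta(K)\notin\PP(n-3)$, and apply part (c). The cones (1.a)--(1.c) have ranks of the form \eqref{eq:sums}, by additivity. The same is true of (1.d), because $S^3_+$ has the same dimension and rank as $L^4\oplus L^2$. This proves (a). If $K$ is irreducible, it must be $L^n$, $S^3_+$, a cone (1.b) or a cone (2). This proves (b). \qed

\subsection{The first gap}

\begin{corollary}
The smallest positive integer that is not the rank of a proper cone in $\R^n$ equals $n^2/2-(\sqrt2+o(1))\,n^{3/2}$ as $n\to\infty$.
\end{corollary}

\begin{proof}
By \eqref{eq:greedy}, $R(j)\ge T(j-i)$ whenever $i\le j\le R(i)$. For large $j$, Lemma \ref{lem:run} allows the choice $i=\lceil\sqrt{6j}\rceil$, and so $R(j)\ge(\frac12-o(1))j^2$. Fix $0<\varepsilon<1$. The last estimate in turn allows the choice $i=\lceil(1+\varepsilon)\sqrt{2j}\rceil$ for large $j$. Hence all positive integers up to
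\[
R(n-3)\ge n^2/2-(1+\varepsilon)\sqrt2\,n^{3/2}-O(n)
\]
are ranks.

For the upper bound, let $i=\lfloor(1-\varepsilon)\sqrt{2n}\rfloor$ and $a=n-i$. Every rank has the form $\sum T(a_j)+t$, with $\sum a_j\le n$ and $1\le t\le4$. If some $a_j$ exceeds $a$, the rank exceeds $T(a+1)$. Otherwise, by convexity, it is at most $T(a)+T(i)+4$, which is less than $T(a+1)$ for large $n$. So
\[
T(a+1)=n^2/2-(1-\varepsilon)\sqrt2\,n^{3/2}+O(n)
\]
is not a rank.
\end{proof}

\subsection{Cones determined by their rank}

We finally return to the uniqueness problem of \cite{OrBa}, now allowing all proper cones as competitors.

\begin{corollary}
Let $n\geq3$.
\begin{enumerate}
\item[(a)] A proper cone in $\R^n$ that is not isomorphic to $L^n$ has rank at most $T(n-2)+2$. This bound is attained by $L^{n-1}\oplus\R_+$.
\item[(b)] $L^n$ is the only irreducible symmetric cone in $\R^n$ that is determined by its rank, up to isomorphism, among the proper cones in $\R^n$.
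\end{enumerate}
\end{corollary}

\begin{proof}
The elements of $\PP(n-3)$ are at most $T(n-3)+2$. Every cone other than $L^n$ arising in Theorem \ref{thm:main}(c) has rank $T(n-2)+1$, or a rank \eqref{eq:sums} with $k\ge2$. The latter is at most $T(n-k)+k\le T(n-2)+2$. This proves (a), and shows that $L^n$ is determined by its rank.

Let $K$ be any other irreducible symmetric cone, so that $\beta(K)\geq n\geq3$. If $\beta(K)\in\PP(n-3)$, case (I) of Proposition \ref{prop:constr} gives a nonhomogeneous cone of the same dimension and rank. Otherwise $K$ is $S^3_+$ or a cone (1.b), and a reducible sum of Lorentz cones has the same dimension and rank.
\end{proof}

\end{document}
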